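# Nonlinear Theory of Steerable Soliton-Induced Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous theory of the waveguides induced by tilted (gray) dark solitons in a saturable medium, for a guided beam of any amplitude. For every saturation and every nonzero subsonic tilt, the fundamental waveguides form a single nondegenerate branch that ends at the linear cutoff. Unlike the black soliton, each of them guides exactly two modes. The guided power is less than the inverse tilt, and orbitally stable waveguides exist for almost every power and almost every momentum in $(0,\pi)$.

It has been known since the early 1990s that a dark spatial soliton writes a waveguide for a second beam, and that this waveguide can be steered by changing the phase jump across the soliton [1]. A steered soliton is gray rather than black. It can be viewed as a plane wave that crosses its own waveguide without reflection [2].

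For a saturable photorefractive medium, Ostrovskaya and Kivshar [3] extended the theory of the untilted waveguide to a guided beam of finite amplitude. They computed a family of dark-bright solitons bifurcating from the linear mode and, like Ref. [4], found the waveguide of the black soliton to be single moded. Multimode vector solitons [5] and scalar gray solitons [6] in such media have also been studied. Tilted dark-bright solitons are explicit in the Kerr (Manakov) limit [7]. For nonintegrable cubic systems, López-Martínez [8] constructed them as constrained minimizers, under conditions on the parameters. Kowalczyk, Mederski, and Miranda [9] proved stability of the cubic branch that carries no guided beam, and left the case with a guided beam open.

To our knowledge, no classification or stability theorem is available for tilted waveguides of finite amplitude in the saturable model. In this Letter we count their modes, find their exact existence domain, and prove uniqueness. We then bound the power they carry and show that stable ones exist throughout the Kerr range of momentum and power. No small parameter is used. The key observation is that saturation makes the guided intensity a convex function of the depth of the intensity dip.

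We start from the model of Ref. [10] in the form of Eqs. (2) of Ref. [3], with fields $u,w$, saturation $0<s<1$, and soliton parameter $\lambda$. Put $u=\psi_1/\sqrt{1-s}$ and $w=e^{i(\lambda-1)z}\psi_2/\sqrt{1-s}$, and measure $x$ and $z$ in units of $(1-s)^{-1/2}$ and $(1-s)^{-1}$. Then

$$
2i\partial_z\psi_j+\partial_x^2\psi_j+g(\eta)\psi_j=0,\qquad \eta=1-|\psi_1|^2-|\psi_2|^2,\qquad g=\frac{2\eta}{1-s\eta}. \tag{1}
$$

The speed of sound on the background is 1. A waveguide of tilt $v$ has the form

$$
\psi_1=r(\xi)e^{i\varphi(\xi)},\qquad \psi_2=W(\xi)\,e^{ivx+i(\kappa^2-v^2)z/2},\qquad \xi=x-vz,
$$

with $\kappa>0$. The states of Ref. [3] have $v=0$ and $\kappa^2=2(1-\lambda)/(1-s)$. We take $0<v<1$; negative tilts follow by reflection. Write $\rho=r^2$, $n=W^2$, and $D=v^2+\kappa^2$. Conservation of current shows that $\psi_1$ has no zero and that $\varphi'=v(1-1/\rho)$. The vector $q=(r,W)$ obeys

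$$
q''=\tfrac12\nabla U,\qquad |q'|^2=U,\qquad U=2G+\kappa^2n-\frac{v^2(1-\rho)^2}{\rho},\qquad G=\tfrac12\int_0^\eta g . \tag{2}
$$

The background $q_\infty=(1,0)$ is a hyperbolic equilibrium with rates $2\sqrt{1-v^2}$ and $\kappa$. We call a solution with $W>0$ and $q(\pm\infty)=q_\infty$ a *loaded waveguide*.

Computing $(|q|^2)''$ from Eqs. (2) gives, with $\epsilon=1$,

$$
\eta''=p(\eta)-4\epsilon Dn,\qquad W''=(\kappa^2-g)W,\qquad p=2(1-\eta)g-4G-4v^2\eta . \tag{3}
$$

Here $p(0)=0$ and $p_\eta(0)=4(1-v^2)>0$. For $\eta\le1$,

$$
p_\eta=2(1-\eta)g_\eta-4g-4v^2,\qquad p_{\eta\eta}=g_\eta\Big[\frac{4s(1-\eta)}{1-s\eta}-6\Big]<0 .
$$

For $\epsilon=0$, the first of Eqs. (3) describes the scalar gray soliton. Since $p$ is concave and $\int_0^1p=-2v^2<0$, this soliton exists and is unique. We call it the *bare waveguide*. In this case $W$ denotes its fundamental linear mode, whose decay rate $\kappa=\kappa_0(v)$ is the cutoff. The function $\kappa_0$ is continuous and bounded, and tends to zero as $v\to1$ because the depth of the soliton does. In both cases $\rho=1-\eta-\epsilon n$.

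We first find the shape of a loaded waveguide. Since $p<0$ for $\eta<0$, Eqs. (3) forbid a nonpositive minimum of $\eta$, so $\eta>0$. The system is cooperative, and the method of moving planes [11] applies. Let $\eta^\mu,W^\mu$ be the reflections about $\xi=\mu$, and put $a=\eta^\mu-\eta$ and $b=W^\mu-W$ for $\xi<\mu$. Then

$$
-a''+c_1a=4D(W+W^\mu)b,\qquad -b''+(\kappa^2-g)b=c_2W^\mu a,
$$

where $c_1$ and $c_2>0$ are difference quotients of $p$ and $g$. Choose $L$ so that $\eta$ and $W$ are small for $\xi<-L$. In that region $c_1$ is close to $p_\eta(0)$ wherever $a<0$, and $W^\mu$ is small wherever $b<0$. Testing with the negative parts of $a$ and $b$ shows that $a,b\ge0$ for all $\xi<\mu$, provided this holds on $[-L,\mu]$ or $\mu\le-L$.

By the strong maximum principle and Hopf's lemma, either $a\equiv b\equiv0$, or $a,b>0$ and $\eta'(\mu),W'(\mu)>0$. In the second case the plane can be moved further. It must stop because $\eta(+\infty)=0$, and it stops at a center of symmetry, which we place at $\xi=0$. Thus $\eta$ and $W$ are even, and

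$$
\eta'>0,\quad W'>0,\quad R\equiv-r'>0\quad(\xi<0);\qquad \eta''(0)<0,\quad W''(0)<0,\quad r''(0)>0 . \tag{4}
$$

The inequalities at the center follow from Hopf's lemma for $\eta'$ and $W'$. The bare waveguide has the same properties. From now on pointwise statements refer to $\xi<0$, where $\eta$ can serve as the independent variable.

We claim that *$n$ is a strictly convex function of $\eta$*. Let $k=dn/d\eta>0$ and $T=\eta'n''-n'\eta''=\eta'^2k'$. The function $T$ vanishes at $-\infty$ and at $0$. From Eqs. (3),

$$
n'''=4(\kappa^2-g)n'-2g'n,\qquad \eta'''=(p_\eta-4\epsilon Dk)\eta' ,
$$

and therefore

$$
T'=2\eta'^2k\,\Phi,\qquad \Phi=2D(1+\epsilon k)-g_\eta\Big(1-\eta+\frac nk\Big).
$$

The last bracket is positive and has derivative $-nk'/k^2$, while $g_\eta$ is positive and strictly increasing. Hence $\Phi$ strictly decreases wherever $k'\le0$.

Suppose $T<0$ on a maximal interval. There $T'$ can change sign only from plus to minus, and $T$ vanishes at both ends. This forces $T>0$, a contradiction. Nor can $k$ be constant on an interval, for $\Phi$ would then be both zero and strictly decreasing. The claim follows. In particular,

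$$
k\ \text{ and }\ n/\eta\ \text{ increase},\qquad N\equiv\int_0^\eta n\,d\eta<\tfrac12n\eta . \tag{5}
$$

We shall also use $\sigma=W'/W$, which tends to $\pm\kappa$ at $\mp\infty$, and $Y=-\sigma'=\sigma^2+g-\kappa^2$. Since $(nY)'=g'n$ and $g_\eta>2$ is increasing,

$$
nY=\int_0^\eta g_\eta n\,d\eta,\qquad \frac{2N}{n}<Y<\tfrac12\,\eta g_\eta . \tag{6}
$$

We can now count the guided modes, which are the bound states of $\mathcal S=-d^2/d\xi^2-g$.

**Result 1.** *For $0<s<1$ and $0<v<1$, every waveguide, bare or loaded, has exactly two guided modes.*

The function $f=re^{i(\varphi-v\xi)}$ satisfies $\mathcal Sf=v^2f$ and $\mathrm{Im}(\bar ff')=-v$. We remove the fundamental mode $W$ by a Darboux transformation [12]. With $B=d/d\xi-\sigma$, we have $\mathcal S+\kappa^2=B^*B$ and $\tilde{\mathcal S}+\kappa^2=BB^*$, where $\tilde{\mathcal S}=\mathcal S+2Y$. Thus $\tilde{\mathcal S}$ has the same negative eigenvalues as $\mathcal S$, except for $-\kappa^2$. The function $\chi=Bf/\sqrt D$ obeys

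$$
f'=\sigma f+\sqrt D\,\chi,\qquad \chi'=-\sigma\chi-\sqrt D\,f .
$$

It follows that $\tilde{\mathcal S}\chi=v^2\chi$ and $\mathrm{Im}(\bar\chi\chi')=-v$. The even function $\tilde\rho=|\chi|^2>0$ satisfies

$$
(n\tilde\rho)'=n'\rho-n\rho',\qquad (\tfrac12\rho'-\sigma\rho)'=D(\tilde\rho-\rho). \tag{7}
$$

Since $n'\rho-n\rho'=n'(1-\eta)+n\eta'$, integration and Eq. (5) give

$$
\tilde\rho=1-\eta+\frac{2N}{n}<1 . \tag{8}
$$

The modulus of $\chi$ then satisfies $\tilde{\mathcal S}|\chi|=v^2(1-\tilde\rho^{-2})|\chi|<0$. For a cutoff function $c$, the expectation of $\tilde{\mathcal S}$ on $c|\chi|$ is $\int c^2|\chi|\tilde{\mathcal S}|\chi|+\int c'^2\tilde\rho$. This is negative when $c$ is wide enough. So $\tilde{\mathcal S}$ has a bound state, and $\mathcal S$ has at least two.

To exclude a third mode, write the equation for $r$ as $R'/g=r-v^2\Xi$, where

$$
\Xi=\frac{1-\rho^2}{r^3g}=\frac12\Big(1+\frac{\epsilon n}{\eta}\Big)\Big(r+\frac1r\Big)\Big(s+\frac{1-s+\epsilon sn}{\rho}\Big).
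$$

By Eqs. (4) and (5), each factor is nondecreasing and the second has a positive derivative. Hence $(R'/g)'+R=-v^2\Xi'<0$.

If there were a third mode, Sturm's theorem would give the even solution of $\mathcal Sf_0=0$ two zeros on $\xi<0$. Then $F=f_0'$ would vanish at $0$ and at a nearest point $\xi_1<0$. We may take $F>0$ between them. Since $(F'/g)'+F=0$,

$$
0>\int_{\xi_1}^0F\,[(R'/g)'+R]\,d\xi=\frac{RF'}{g}\Big|_{\xi_1}\ge0,
$$

which is impossible. This proves Result 1.

The single-mode property of the black soliton is therefore lost at any tilt. As a formal check, for $v\to1$ the bare waveguide reduces to $g\simeq m(m+1)\gamma^2\,\mathrm{sech}^2\gamma\xi$, with $\gamma^2=1-v^2$ and $m(m+1)=6/(3-2s)$. The range $0<s<1$ corresponds to $1<m<2$, where this well has two modes.

The second mode also has a nonlinear continuation. Linearize Eqs. (2) at the gray soliton, with $r$ even and $W$ odd. The $r$ block is invertible, since its only decaying null function $r'$ is odd. The $W$ block $\mathcal S+\kappa^2$ has a simple eigenvalue that crosses zero transversally at the second mode. By the theorem on bifurcation from a simple eigenvalue [13], every gray soliton gives rise to a branch of tilted states with an odd bright component.

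We turn to the fundamental families. Let $H$ be the Hessian of $U/2$ along a loaded waveguide, and let $\mathcal L=-d^2/d\xi^2+H$. Explicitly,

$$
H_{rr}=2g_\eta\rho-g-v^2-\frac{3v^2}{\rho^2},\qquad H_{rW}=2g_\eta rW,\qquad H_{WW}=2g_\eta n+\kappa^2-g .
$$

**Result 2.** *For $0<s<1$ and $0<v<1$, a loaded waveguide exists if and only if $0<\kappa<\kappa_0(v)$. It is unique up to translation and constant phases, and depends smoothly on $(v,\kappa)$. The kernel of $\mathcal L$ is spanned by $q'$, and $\mathcal L$ has exactly one negative eigenvalue.*

We use a shooting argument in which every solution is shown to be crossed in the same direction, as in the scalar uniqueness proofs of Ref. [14]. It requires one more property of the profile:

$$
Y'\ge0,\qquad\text{equivalently}\qquad kY\le g_\eta n . \tag{9}
$$

From $Y'=g'-2\sigma Y$ we obtain $(nY')'=n(g''+2Y^2)$, and $nY'$ vanishes at $-\infty$ and at $0$. If $Y'<0$ on a maximal interval, then $g''+2Y^2$ passes from negative to positive values inside it. At some point of the interval, therefore, $g''=-2Y^2<0$ and $g'''\ge-4YY'>0$. However, with $A=1-s\eta$,

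$$
g''=g_\eta\Big(\eta''+\frac{2s\eta'^2}{A}\Big),\qquad
g'''=g_\eta\eta'\Big[\frac{\eta'''}{\eta'}+\frac{6s}{A}\Big(\eta''+\frac{s\eta'^2}{A}\Big)\Big].
$$

If $g''<0$, both $\eta''$ and $\eta''+s\eta'^2/A$ are negative. Moreover, $\eta''=p-4Dn$ is a concave function of $\eta$ that vanishes at $\eta=0$. Its slope $\eta'''/\eta'$ is thus negative wherever $\eta''<0$. So $g'''<0$, and this contradiction proves Eq. (9).

Next we reduce $\mathcal L$ to the classical normal variational equation. Let

$$
\ell=|q'|,\qquad \tau=(-R,W')/\ell,\qquad \nu=(W',R)/\ell .
$$

Then $\tau'=\omega\nu$ and $\nu'=-\omega\tau$, with $\omega=(R^2/\ell^2)(W'/R)'$. By Eq. (4), $\tau$ and $\nu$ extend smoothly through $\xi=0$ as even functions, so $\omega(0)=0$. Also $|\omega|\le|q''|/|q'|$ is bounded at $-\infty$. The identity $\mathcal Lq'=0$ gives $H_{\tau\tau}=\ell''/\ell-\omega^2$ and $H_{\tau\nu}=\omega'+2\omega\ell'/\ell$.

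For any field $y=\beta\tau+\zeta\nu$, put $e=q'\cdot y'-q''\cdot y=\ell\beta'-\ell'\beta-2\ell\omega\zeta$. Direct substitution yields

$$
J\zeta\equiv-\zeta''+(H_{\nu\nu}-3\omega^2)\zeta=\nu\cdot\mathcal Ly+\frac{2\omega e}{\ell}, \tag{10}
$$

$$
|y'|^2+y\cdot Hy=\frac{e^2}{\ell^2}+\zeta'^2+(H_{\nu\nu}-3\omega^2)\zeta^2+\Big(\frac{\beta^2\ell'}{\ell}+2\omega\beta\zeta\Big)' . \tag{11}
$$

Take $y=(0,W)$, for which $\mathcal Ly=2g_\eta n\,q$ and $e=nY$. Its normal component $\zeta_1=WR/\ell$ is positive on $(-\infty,0]$, and $\zeta_1'(0)=0$. We have

$$
\frac{W'}{R}=\frac{k}{1+k}\,\frac rW .
$$

Because $k$ increases,

$$
\omega\ge-\frac{RW'}{\ell^2}\,\frac{rW'+RW}{rW}>-\frac kn\,(rW'+RW),
$$

where we used $\ell\ge R$ and $W'/(RrW)=k/[(1+k)n]$. Equations (9) and (10) now give the main estimate,

$$
\ell J\zeta_1=2g_\eta n(rW'+RW)+2\omega nY>2(rW'+RW)(g_\eta n-kY)\ge0 . \tag{12}
$$

Near $q_\infty$, the unstable manifold is the graph of a smooth planar vector field,

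$$
q'=\big(2\sqrt{1-v^2}\,(r-1),\ \kappa W\big)+\dots,
$$

whose second component is odd in $W$. In a small disk of radius $\delta$ the flow points outward, and $W'>0$ wherever $W>0$. We label the orbits with $W>0$ by their exit points $(1-\delta\cos\theta,\ \delta\sin\theta)$, $0<\theta<\pi$.

Suppose that one of these orbits is a loaded waveguide, and let $y_\theta=\partial_\theta q$. Then $\mathcal Ly_\theta=0$, so $e$ is constant. It is zero because $y_\theta$ decays at $-\infty$. The normal component of $y_\theta$ therefore solves $J\zeta=0$.

On the circle, $\zeta=(q-q_\infty)\cdot q'/\ell>0$. The planar flow preserves orientation, so $\zeta>0$ inside the disk too. The Wronskian $\zeta'\zeta_1-\zeta\zeta_1'$ vanishes at $-\infty$ and has derivative $\zeta J\zeta_1$. By Eq. (12), $\zeta/\zeta_1$ increases all the way to the center. Consequently

$$
\zeta(0)>0,\qquad \zeta'(0)>0 . \tag{13}
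$$

The spectral statements follow from this. The solutions of $\mathcal Ly=0$ that decay at $-\infty$ are spanned by $q'$ and $y_\theta$. An element of the kernel can be taken even or odd, and then $\zeta'(0)=0$ or $\zeta(0)=0$. By Eq. (13) it is a multiple of $q'$.

If $\tau(0)\cdot y(0)=0$, the total derivative in Eq. (11) integrates to zero on each half-line. The form of $J$ on a half-line is nonnegative, since $\zeta_1$ is a positive supersolution with $\zeta_1'(0)=0$. So $\mathcal L\ge0$ on a subspace of codimension one. Finally, the form of $\mathcal L$ vanishes on $(-|r'|,|W'|)$, which has a corner and is not in the kernel. Thus $\mathcal L$ has exactly one negative eigenvalue.

To prove existence and uniqueness, follow each orbit outward from the circle. Call it type A if $W'$ vanishes before $R$. Call it type B if $R$ vanishes before $W'$, or if $R\le0$ already on the circle. Call it type C if both vanish together. By reversibility and Eq. (4), the orbits of type C are exactly the loaded waveguides.

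Along any orbit,

$$
-R''+H_{rr}R=H_{rW}W',\qquad -(W')''+H_{WW}W'=H_{rW}R . \tag{14}
$$

Since $H_{rr}>0$ in the disk, $R\ge0$ on the circle implies $R>0$ inside it. Hopf's lemma then shows that the first zero is always simple. Types A and B are therefore open conditions on $\theta$.

Every orbit has one of the three types. Indeed, while $R,W'>0$, the function $g$ is bounded and $U\ge0$ keeps $r$ away from zero on bounded intervals, so the orbit cannot blow up. Suppose that $R,W'>0$ forever.

If $W\to\infty$, then $g\to-2/s$, and $r''=-gr+v^2(r^{-3}-r)$ eventually exceeds a positive constant. This contradicts $r'<0$.

Otherwise $q$ tends to an equilibrium with $W>0$. There $g=\kappa^2$ and $v^2/\rho^2=D$, so $\det H=-8Dg_\eta n<0$. The limiting matrix of system (14) then has a negative eigenvalue with a positive eigenvector. The projection $h>0$ of $(R,W')$ on this vector eventually obeys $h''\le-ch$ with $c>0$, which is impossible on a half-line.

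Near an orbit of type C, the zeros $\xi_W$ of $W'$ and $\xi_R$ of $R$ are smooth functions of $\theta$. At that orbit,

$$
\frac{d(\xi_W-\xi_R)}{d\theta}=\frac{\partial_\theta W'}{|W''|}+\frac{\partial_\theta r'}{r''}=\frac{|q''|\,\zeta'(0)}{r''|W''|}>0 . \tag{15}
$$

Each orbit of type C thus has type A immediately below it in $\theta$ and type B immediately above it. Two consecutive orbits of type C would enclose an interval split into two nonempty open sets. So there is at most one.

For $\theta$ near $\pi$ the type is B. As $\theta\to0$, the orbit tends to the gray soliton, and $W/\theta$ tends to the solution of $\mathcal SW=-\kappa^2W$ that decays at $-\infty$. By Sturm comparison with the fundamental mode, its derivative changes sign before the center if $\kappa<\kappa_0$. It stays positive up to and including the center if $\kappa>\kappa_0$.

For $\kappa<\kappa_0$, small $\theta$ therefore gives type A, and there is exactly one orbit of type C. For $\kappa>\kappa_0$, small $\theta$ gives type B, and Eq. (15) leaves no room for type C. A solution at $\kappa=\kappa_0$ would persist to larger $\kappa$ by Eq. (15), so there is none. Smooth dependence follows from the implicit function theorem, since $\mathcal L$ is invertible on even functions. This proves Result 2.

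From the physical side, the next question is how much light a tilted waveguide can carry. The guided power and the momentum are

$$
M=\int|\psi_2|^2dx,\qquad P=\int\big[(\rho-1)\varphi_x+\mathrm{Im}(\bar\psi_2\partial_x\psi_2)\big]dx .
$$

For a waveguide, $P=v\int(1-\rho)^2\rho^{-1}d\xi+vM$. Write $v=\sqrt D\cos\alpha$ and $\kappa=\sqrt D\sin\alpha$. The Kerr solutions [7], which exist for $D<1$, have

$$
M_K=\frac{2\kappa(1-D)}{D},\qquad P_K=2\alpha-2v\kappa .
$$

We use these formulas for all $D$.

**Result 3.** *For every $0<s<1$, each loaded waveguide satisfies*

$$
M_K<M<\frac{2\kappa}{D}\le\frac1v,\qquad P>P_K . \tag{16}
$$

*Moreover, $\kappa_0^2>1-v^2$.*

Integrate the second of Eqs. (7) over the line and use Eq. (8). This gives the exact relation

$$
\epsilon M+Q=\frac{2\kappa}{D},\qquad Q=\int\frac{2N}{n}\,d\xi .
$$

By Eq. (6), $0<Q<\int Y\,d\xi=2\kappa$. For $\epsilon=1$ this proves the bounds on $M$. For $\epsilon=0$ it gives $v^2+\kappa_0^2>1$.

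The ratio $\sqrt D\,\chi/f=r'/r-\sigma-iv/\rho$ moves in the lower half-plane from $-\kappa-iv$ to $\kappa-iv$. Its argument therefore increases by $2\alpha$, so $v\int(1/\rho-1/\tilde\rho)\,d\xi=2\alpha$. Together with $\int(\tilde\rho-\rho)\,d\xi=2\kappa/D$, this yields

$$
P=2\alpha-vQ+v\int\frac{(1-\tilde\rho)^2}{\tilde\rho}\,d\xi, \tag{17}
$$

and $P>P_K$ follows.

Taking $\kappa=v$ in Eq. (16) shows that, for $2v^2<1$, the largest power at tilt $v$ lies between $1/v-2v$ and $1/v$. At small tilt the trade-off between power and steering angle is thus asymptotically exact and independent of $s$ in the units of Eq. (1).

Finally we consider stability. We measure the distance to a waveguide by the norm of $(r,\varphi_x,\psi_2)$ in $H^1\times L^2\times H^1$, minimized over translations and the phase of $\psi_2$, as is usual for gray solitons [15]. A waveguide is *orbitally stable* if this distance stays small for all $z$ whenever the initial perturbation is small in $H^1\times H^1$.

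**Result 4.** *A loaded waveguide is orbitally stable if $\partial M/\partial\kappa>0$ at fixed $v$, or if $\partial(P,M)/\partial(v,D)>0$. For every $0<s<1$ and almost every $(P_0,M_0)\in(0,\pi)\times(0,\infty)$, there is an orbitally stable waveguide with momentum $P_0$ and power $M_0$.*

The nonlinearity in Eq. (1) has bounded first and second derivatives, so $H^1$ perturbations evolve globally and continuously. They conserve $M$, the energy $E=\int(|\partial_x\psi_1|^2+|\partial_x\psi_2|^2+2G)\,dx$, and, as long as $\psi_1$ has no zero, $P$. With $\mathcal W=e^{-ivx}\psi_2$,

$$
\Lambda\equiv E-2vP+DM=\int\Big[r_x^2+|\mathcal W_x|^2+U(r,|\mathcal W|)+\rho\Big(\varphi_x-v+\frac v\rho\Big)^2\Big]dx .
$$

The waveguide is a critical point of $\Lambda$. Its Hessian $\Lambda''$ is equivalent to the direct sum of $\mathcal L$, $\mathcal S+\kappa^2$, and multiplication by $\rho$. By Result 2 it has one negative direction. Its kernel consists of the two symmetry modes, and the rest of its spectrum is positive and bounded away from zero.

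We can therefore apply the argument of Grillakis, Shatah, and Strauss [16]. Let $X$ be the variation of the waveguide under a change $(\delta v,\delta D)$. Then

$$
\Lambda''X=2\,\delta v\,P'-\delta D\,M',\qquad \langle\Lambda''X,X\rangle=2\,\delta v\,\delta P-\delta D\,\delta M,
$$

where $P'$ and $M'$ are gradients. The last expression is a quadratic form in $(\delta v,\delta D)$ with determinant $-2\,\partial(P,M)/\partial(v,D)$. Under either hypothesis it is negative for some $X$.

Apart from its kernel, $\Lambda''$ is then coercive on the $\Lambda''$-orthogonal complement of $X$. That complement contains all perturbations annihilated by $P'$ and $M'$. Adding to $\Lambda$ a large multiple of the squared deviations of $P$ and $M$ gives a conserved functional that controls the distance to the waveguide. This proves the criterion.

For the last assertion we need two estimates at the boundary of the existence domain

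$$
\Omega=\{0<v<1,\ 0<\kappa<\kappa_0(v)\}.
$$

Both use the bound $2\eta\le g\le(3\pi/2\xi)^2$. If it failed at some $\xi$, the Dirichlet problem on $(-|\xi|,|\xi|)$ would have three negative eigenvalues, contrary to Result 1.

First, $\sigma^2\ge0$ and Eq. (6) give

$$
\kappa^2\ge g-Y>\frac{\eta(1-2s\eta)}{(1-s\eta)^2}.
$$

The right-hand side is at least $\eta/2$ for $\eta\le1/4$. By continuity, $\eta<2\kappa^2$ everywhere if $\kappa^2<1/8$. Hence $\int\eta^2d\xi=O(\kappa^3)$. Since $0<1-\tilde\rho<\eta$, Eq. (17) gives $P<2\alpha+O(\kappa^3)$, uniformly in $v$.

Second, $M\to0$ as $(v,\kappa)$ approaches a point $(v_*,\kappa_0(v_*))$ with $0<v_*<1$. Indeed, the profiles are bounded, and $U\ge0$ keeps $\rho$ away from zero. The bound on $g$ gives uniform decay of $\eta$ and uniform exponential decay of $W$. Any subsequential limit thus solves Eqs. (2) and tends to $q_\infty$. By Result 2 it has $W\equiv0$, so $M\to0$.

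Now fix $(P_0,M_0)$ and use the coordinates $(\alpha,D)$. Choose $\alpha_0<P_0/2$ so small that $P<P_0$ at $\alpha=\alpha_0$; this is possible because $\kappa<\tan\alpha_0$ there. Choose $\alpha_1$ so close to $\pi/2$ that $P_K>P_0$ at $\alpha=\alpha_1$ throughout the bounded set $\Omega$. Choose $D_1$ so small that $M_K>M_0$ at $D=D_1$ for $\alpha_0\le\alpha\le\alpha_1$. By the second estimate, and because $\kappa_0\to0$ as $v\to1$, the set

$$
O=\{\alpha_0<\alpha<\alpha_1,\ D>D_1,\ M>M_0/2\}\subset\Omega
$$

has compact closure in $\Omega$.

By Eq. (16), the segment joining $(P,M)$ to $(P_K,M_K)$ avoids $(P_0,M_0)$ on all of $\partial O$. Both momenta are below $P_0$ at $\alpha_0$ and above it at $\alpha_1$. Both powers are above $M_0$ at $D_1$ and below it where $M=M_0/2$. The two maps therefore have the same Brouwer degree over $(P_0,M_0)$.

The Kerr map takes the value $(P_0,M_0)$ in the rectangle $[\alpha_0,\alpha_1]\times[D_1,1]$. This follows from the Poincaré–Miranda theorem, since $P_K-P_0$ and $M_K-M_0$ have opposite signs on the respective opposite sides. By Result 3, such a point lies in $O$. Furthermore,

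$$
\frac{\partial(P_K,M_K)}{\partial(\alpha,D)}=-\frac{2\sin\alpha}{D^{3/2}}\,\big(1+D^2-2D\cos2\alpha\big)<0,
$$

so the common degree is negative.

By Sard's theorem, almost every $(P_0,M_0)$ is a regular value of $(P,M)$. Such a value has a preimage with $\partial(P,M)/\partial(\alpha,D)<0$. Since $\partial v/\partial\alpha<0$, this waveguide satisfies the second stability condition, and Result 4 is proved.

We do not claim that every waveguide is stable; strong saturation can destabilize slow dark solitons in related models [17]. Sonic and supersonic tilts, and the global fate of the odd branch, are not treated here.

In conclusion, we have classified the fundamental waveguides induced by gray solitons in a saturable medium, at all saturations, subsonic tilts, and amplitudes of the guided beam. They form one nondegenerate branch for each tilt, carry a power below the inverse tilt, and include orbitally stable states for almost all momenta and powers in the Kerr range. Each guides exactly two modes, so in this medium a dark-soliton waveguide is single moded only when it is not steered.
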